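# Threshold for the arrested buoyancy of quantum bubbles in immiscible Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bubble with enhanced quantum fluctuations, immersed in a trapped condensate, may come to rest between the trap center and the surface. This arrested buoyancy has so far been derived for a uniform bubble without kinetic or interface energy, for which it occurs at any atom number and reaches any radius. We retain both energies and determine the bubble position from the extended Gross-Pitaevskii functional in the limit of a large cloud. We show that arrest requires the Lee-Huang-Yang energy to exceed two thirds of the kinetic energy, which excludes it in mean-field theory at every atom number. For a dilute bath and a non-negative mean-field coupling in the bubble, we obtain the complete phase diagram. In particular, a pure Lee-Huang-Yang bubble can be arrested if and only if its atom number $N$ exceeds a threshold $N_*$. It then moves continuously up to a fraction $\sqrt{1-N_*/N}$ of the cloud radius, and from there jumps to the surface.

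## I. Introduction

The Lee-Huang-Yang (LHY) energy is normally a small correction in a dilute Bose gas. In a binary mixture it may dominate, because the mean-field interactions can be tuned to cancel. This leads to self-bound droplets [1] and, at exact cancellation, to an LHY fluid [2]. With a third component, self-bound liquids may also wet one another and form shells [3].

In a trapped immiscible mixture, a bubble of one component either sinks or floats, depending on the ratio of the trap frequencies [4]. For a small mean-field bubble without surface tension, the effective potential is a linear combination of the two trap potentials [5]. Surface tension pushes the bubble outwards [6]. A local effective potential has also been used for self-localized impurities [7].

Edler, Peña Ardila, Cabrera and Santos [8] found that an LHY bubble behaves differently. Treating it as small and uniform, they obtained the equilibrium radius

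$$
r/R=\sqrt{1-\Lambda^{10}},\qquad \Lambda<1, \tag{1}
$$

where $R$ is the bath radius and $\Lambda$ is the frequency ratio in units of its critical value. They called this arrested buoyancy. Equation (1) does not contain the atom number $N$. Their simulations, however, showed no discernible arrest for small bubbles, which they attributed to the kinetic energy. To our knowledge, no analytical theory of this dependence has been given.

In this paper we provide one, with no ansatz for the density profiles. We derive a virial criterion for arrest that holds at any atom number and for either sign of the mean-field coupling, and we prove that an arrested ground state breaks spherical symmetry. For a dilute bath and non-negative coupling we show that arrest has a single sharp threshold, and that the motion always ends with a jump. Equation (1) is recovered as $N/N_*\to\infty$.

Section II introduces the model. Section III reduces the trapped problem to an effective potential, and Sec. IV derives the criterion for arrest. The threshold and the phase diagram are obtained in Sec. V. Section VI gives estimates for potassium, and Sec. VII contains our conclusions.

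## II. Model

### A. Energy functional

We set $\hbar=m=1$. As in Ref. [8], components 1 and 2 are locked at $N_2/N_1=\sqrt{a_{11}/a_{22}}$ and form a single field $\psi\ge0$, with $\int\psi^2=N$ and interaction energy density

$$
e(\psi^2)=\tfrac12G\psi^4+\Gamma\psi^5 .
$$

Here $G$ is proportional to $\delta a=a_{12}+\sqrt{a_{11}a_{22}}$. At $\delta a=0$ one has $\Gamma=\frac{256\sqrt\pi}{15}(a_{11}a_{22})^{5/4}$. We allow any $G$ if $\Gamma>0$, and $G\ge0$ in the mean-field case $\Gamma=0$.

The bath field $\phi\ge 0$ has coupling $g=4\pi a_{33}$ and is held at chemical potential $\mu_0=gn_3(0)$. Its own LHY energy is neglected. The ground state minimizes

$$
F=\int\Big[\tfrac12|\nabla\psi|^2+\tfrac12|\nabla\phi|^2+e(\psi^2)+\tilde g\psi^2\phi^2+\tfrac g2\phi^4+\lambda v\psi^2+(v-\mu_0)\phi^2\Big], \tag{2}
$$

where $\tilde g>0$ is the bubble-bath coupling, $v=\mu_0r^2/R^2$ is the bath trap, and $\lambda=\omega^2/\omega_3^2>0$ is the squared ratio of the bubble and bath trap frequencies.

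A uniform LHY bubble balances the central pressure $p_0=\mu_0^2/2g$ at the density $n_L$ given by $\frac32\Gamma n_L^{5/2}=p_0$. The parameter in Eq. (1) is $\Lambda=\sqrt{\lambda/\lambda_0}$, with

$$
\lambda_0=n_3(0)/n_L=(3\Gamma/g)^{2/5}\,n_3(0)^{1/5}. \tag{3}
$$

### B. Bubble in a homogeneous bath

In a bath of density $n=\mu/g$ we write $\phi=\sqrt n f$, with $0\le f\le1$ and $f\to1$ at infinity. The bubble energy is $\mathcal E(N,\mu)=\inf\int\mathcal H_n$, where

$$
\mathcal H_n=\tfrac12|\nabla\psi|^2+\tfrac n2|\nabla f|^2+e(\psi^2)+\tilde gn\psi^2f^2+\tfrac g2n^2(1-f^2)^2 . \tag{4}
$$

The value $E_d=\mathcal E(N,0)\le0$ is the energy of a free droplet. It vanishes if no droplet is bound, in particular for $G\ge0$. Choosing $f=1$ gives

$$
E_d\le\mathcal E(N,\mu)\le E_d+\tilde gN\mu/g . \tag{5}
$$

By Eq. (4), $\mathcal E$ is nondecreasing in $\mu$ and $(\mathcal E-E_d)/\mu^2$ is nonincreasing. Together with Eq. (5), this makes $\mathcal E$ continuous for $\mu\ge0$.

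We split $\int\mathcal H_n$ into the kinetic energy $K$ of both fields, the LHY energy $Q=\Gamma\int\psi^5$, and the remaining mean-field terms $M$. The dilation $\psi\to\sqrt t\,\psi(\mathbf r/\ell)$, $f\to f(\mathbf r/\ell)$, with $\ell^3=k/t$, maps the configurations at $(N,\mu)$ one-to-one onto those at $(kN,t\mu)$. Hence

$$
\mathcal E(kN,t\mu)=\inf\big[k^{1/3}t^{2/3}K+ktM+kt^{3/2}Q\big], \tag{6}
$$

with the infimum over configurations at $(N,\mu)$. Since $K\ge0$, setting $t=1$ yields

$$
\mathcal E(kN,\mu)\ge k\,\mathcal E(N,\mu),\qquad k\le1 . \tag{7}
$$

## III. Position of the bubble in a large cloud

### A. Effective potential

We let $R\to\infty$ at fixed $N$, $\mu_0$, $\lambda$ and couplings. The bubble may be of any size compared with the healing lengths. Define

$$
U(s)=\mathcal E(N,\mu_s)+\lambda N\mu_0s^2,\qquad \mu_s=\mu_0(1-s^2)_+ , \tag{8}
$$

where $x_+=\max(x,0)$. We show that *the energy of adding the bubble tends to $\min U$, and its atoms concentrate at the radii $r=sR$ that minimize $U$.*

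Let $\eta>0$ be the ground state of the pure bath. It is known that $g\eta^2-(\mu_0-v)_+$ tends to zero uniformly in space as $R\to\infty$ [9]. Following Ref. [10], we put $\phi=\eta f$ and use the Gross-Pitaevskii equation for $\eta$, which gives the identity

$$
F[\psi,\phi]-F[0,\eta]=\int\big(\mathcal H_{\eta^2}+\lambda v\psi^2\big). \tag{9}
$$

Replacing $f$ by $\min(f,1)$ does not raise Eq. (9), so we take $f\le1$. Placing at radius $sR$ a near-optimal configuration of Eq. (4), with $\psi$ and $1-f$ compactly supported, shows that the ground-state value of Eq. (9) is at most $\min U+o(1)$.

For the lower bound, note that $e(\psi^2)\ge\frac12\Gamma\psi^5-c\psi^2$ for some constant $c$. The upper bound and the Sobolev inequality then show that

$$
\int\big[|\nabla\psi|^2+\psi^2+\psi^4+\Gamma\psi^5+\eta^2|\nabla f|^2+\eta^4(1-f)^2\big] \tag{10}
$$

is bounded uniformly in $R$. We cut space along the spheres $r=r_0+jL$, $j=0,1,\dots$, with $L=\lfloor\sqrt R\rfloor$, and surround each sphere by a layer of unit thickness. The choices $r_0=1,\dots,L$ give disjoint families of layers. For one of them the layers therefore contribute only $O(1/L)$ to Eq. (10).

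In the $j$th region, let $\chi_j$ rise linearly from 0 on the cuts to 1 outside the layers. Put $\psi_j=\chi_j\psi$, $1-f_j=\chi_j(1-f)$ and $N_j=\int\psi_j^2$. Fix $\delta>0$, and let $n_j=(\inf\eta^2-\delta)_+$ and $v_j=\inf v$, both over that region.

Outside the layers, replacing $\eta^2$ by $n_j$ lowers the integrand of Eq. (9). Inside them we use $n_j\le\min(\eta^2,\eta^4/\delta)$. It shows that both $\mathcal H_{\eta^2}[\psi,f]$ and $\mathcal H_{n_j}[\psi_j,f_j]$ are bounded in modulus by a $\delta$-dependent constant times the integrand of Eq. (10). The trap term is everywhere at least $\lambda v_j\psi_j^2$. Thus $\sum_jN_j=N-O(1/L)$, and

$$
\begin{aligned}
F[\psi,\phi]-F[0,\eta]&\ge\sum_j\big[\mathcal E(N_j,gn_j)+\lambda v_jN_j\big]-O(1/L)\\
&\ge\sum_j\frac{N_j}{N}\big[\mathcal E(N,gn_j)+\lambda Nv_j\big]-O(1/L),
\end{aligned}
$$

where the second line uses Eq. (7). As $R\to\infty$ and then $\delta\to0$, the last bracket approaches $U(s_j)$ uniformly in $j$, with $s_jR$ the inner radius of the region. This matches the upper bound. Since $U$ is continuous and grows at infinity, it also forces the weights $N_j/N$ onto the minimizers of $U$.

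Because $U$ increases for $s\ge1$, the position is found by minimizing

$$
W(\mu)=\mathcal E(N,\mu)-\lambda N\mu,\qquad 0\le\mu\le\mu_0 . \tag{11}
$$

The center corresponds to $\mu=\mu_0$ and the surface to $\mu=0$. We call the bubble *arrested* if neither endpoint is a minimizer.

### B. Symmetry breaking

*An arrested ground state is not spherically symmetric for large $R$.* To see this, we first show that $\mathcal E<\tilde gN\mu/g$ at every minimizer of $W$. Otherwise, by Eq. (5), the linear function $(\tilde g/g-\lambda)N\mu$ would touch $W$ from above at an interior minimum, and so would vanish identically. Then $\min W=0\ge W(0)$, which contradicts arrest.

Suppose now that $\psi$ is radial. A radial function with bounded norm and gradient obeys $\psi\le\mathrm{const}/r$ [11]. Since the atoms lie at $r\sim R$, it follows from Eq. (10) that $\int\psi^4\to0$. Completing the square gives

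$$
\tilde g\eta^2\psi^2f^2+\tfrac g2\eta^4(1-f^2)^2\ge\tilde g\eta^2\psi^2-\tilde g^2\psi^4/2g .
$$

Equation (9) is then at least $\int(\tilde g\eta^2+\lambda v)\psi^2-o(1)$. By the strict inequality just shown, this exceeds $\min U$ by a finite amount, which is a contradiction.

## IV. Criterion for arrested buoyancy

Let $K$, $M$ and $Q$ now refer to the optimal bubble at a given $\mu$. If the infimum is not attained, we take their limits along a minimizing sequence. Equation (6) gives

$$
W(t\mu)\le t^{2/3}K+tM+t^{3/2}Q-t\lambda N\mu , \tag{12}
$$

with equality at $t=1$. If $\mu$ is an interior minimum of $W$, the right-hand side must be stationary at $t=1$:

$$
\lambda N\mu=\tfrac23K+M+\tfrac32Q . \tag{13}
$$

This is Archimedes' law, $\lambda N=\partial_\mu\mathcal E$, since $\partial_\mu\mathcal E$ is the number of displaced bath atoms [12]. Inserting Eq. (13) into Eq. (11) gives $W(\mu)=K/3-Q/2$. An arrested bubble has $W(\mu)<W(0)=E_d$, and hence

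$$
\boxed{\,3Q>2K+6|E_d|\,} \tag{14}
$$

*must hold at the position of any arrested bubble.*

Conversely, *if Eq. (14) holds at the trap center, the bubble is arrested throughout the nonempty interval*

$$
\mathcal E(N,\mu_0)-E_d<\lambda N\mu_0<\tfrac23K+M+\tfrac32Q . \tag{15}
$$

The left inequality gives $W(\mu_0)<W(0)$, which excludes the surface. The right one makes Eq. (12) drop below $W(\mu_0)$ for $t$ slightly below 1, which excludes the center.

For a mean-field bubble $Q=0$, and Eq. (14) cannot hold. In fact Eq. (6) then expresses $\mathcal E$ as an infimum of concave functions of $\mu$. Thus $W$ is concave and has no strict interior minimum, not even a local one. No combination of atom number, interface tension and couplings can therefore imitate arrested buoyancy in a large mean-field cloud.

## V. Quantum bubble in a dilute bath

### A. Cavity limit

We now assume $\Gamma>0$ and $G\ge0$. We measure the bubble density in units of $n_L$ and lengths in units of $\sqrt{n_L/p_0}$. The problem (11) then depends only on $N\Gamma\sqrt{p_0}$, $Gn_L^2/p_0$, $\tilde g/g$, $\Lambda$ and $\lambda_0$. We let $\lambda_0\to0$ with the other four fixed. By Eq. (3), this is the limit of a dilute bath.

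In this limit the bath acts as a hard wall that exerts the pressure $p_3=\mu^2/2g$. The energy becomes

$$
\mathcal E_c(\mu)=\min_V\,[E(V)+p_3V], \tag{16}
$$

where $E(V)$ is the ground-state energy of the $N$ atoms in a hard sphere of radius $b$ and volume $V$. More precisely,

$$
(1-\sqrt x)_+^2\,\mathcal E_c\le\mathcal E\le\mathcal E_c+2p_3V\big[(1+\xi/b)^3-1\big], \tag{17}
$$

with $\xi=\mu^{-1/2}$, $x=\mu\mathcal E/(\tilde gp_3N)$, and $V$ optimal in Eq. (16).

For the upper bound, take $f=0$ in the cavity and let $f$ rise linearly to 1 over the distance $\xi$. The energy density in this layer is at most $2p_3$.

For the lower bound, drop $|\nabla f|^2$ and minimize Eq. (4) over $f$ pointwise. With $\tau^2=\mu/\tilde g$, the bath terms are at least

$$
p_3\big[1-(1-\psi^2/\tau^2)_+^2\big]\ge p_3\min(1,\psi^2/\tau^2).
$$

Along a minimizing sequence $\int\min(\psi,\tau)^2$ is thus asymptotically at most $xN$, and $(\psi-\tau)_+$ contains at least $N(1-\sqrt x)_+^2$ atoms. Its kinetic and interaction energies do not exceed those of $\psi$, and the bath terms pay $p_3$ per unit volume of its support. Symmetric rearrangement [13] makes this support a ball without raising the energy. Equation (7), which holds for $\mathcal E_c$ by the same dilation, completes the bound.

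At fixed $\mu/\mu_0$, both $\xi/b$ and $\sqrt x$ are $O(\sqrt{\lambda_0})$. Since $\mathcal E$ is monotonic in $\mu$ and $\mathcal E_c$ is continuous, the convergence is uniform on $[0,\mu_0]$. The bubble position hence converges to the minimizers of $\mathcal E_c-\lambda N\mu$.

### B. Stiffness of the confined gas

To find these minimizers we need one property of the pressure $p(V)=-E'(V)$:

$$
3Q\ge2K\quad\Longrightarrow\quad\frac{d}{dV}\big(pV^2\big)<0 . \tag{18}
$$

It states that the bulk modulus of the confined gas exceeds $2p$, the bulk modulus of the bath. We prove it by Wronskian comparison with the dilation mode, a technique familiar from radial uniqueness problems [14].

The cavity energy is strictly convex in the density. Its minimizer $u(r)>0$ is therefore unique, and it solves

$$
-\tfrac12\nabla^2u=S\equiv\nu u-Gu^3-\tfrac52\Gamma u^4,\qquad u(b)=0 .
$$

At the maximum of $u$ we have $S>0$, since $S=0$ would make $u$ constant. As $S/u$ decreases with $u$, it follows that $S>0$ throughout the cavity, $\nu>0$, and $u$ decreases with $r$.

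Let $I=\frac12G\int u^4$, $D=2I+3Q$ and $\Pi=3pV$. Multiplying the equation by $u$ gives $\nu N=K+2I+\frac52Q$. The virial (Pohozaev) identity gives $p=\frac12u'(b)^2$ and

$$
\Pi=2K+3I+\tfrac92Q=2\nu N-I-\tfrac12Q=2\nu N-\tfrac12D+Q . \tag{19}
$$

Consider the linearized operator $\mathcal L=-\frac12\nabla^2-\nu+3Gu^2+10\Gamma u^3$ and the dilation mode $w=-ru'$. Direct calculation gives

$$
\mathcal Lu=q\equiv2Gu^3+\tfrac{15}2\Gamma u^4,\qquad\mathcal Lw=-2S .
$$

Since $u,q>0$, the operator $\mathcal L$ with Dirichlet conditions is positive and obeys the maximum principle. Hence $u$ depends smoothly on $b$, and there are positive radial functions $h$ and $y$ with

$$
\mathcal Lh=0,\quad h(b)=w(b);\qquad\mathcal Ly=u,\quad y(b)=0 .
$$

We write $h_k=\int u^kh$ and $y_k=\int u^ky$. Green's identity with $u$ gives $\int qh=\Pi$ and $\int qy=N$. Integration by parts gives $\int u^kw=\frac3{k+1}\int u^{k+1}$, so that $\int uw=\frac32N$ and $\int qw=\frac32D$.

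The Wronskians satisfy

$$
[r^2h^2(w/h)']'=4r^2hS>0,\qquad[r^2h^2(y/h)']'=-2r^2hu<0 .
$$

Thus $h/w$ and $y/h$ both decrease with $r$. The ratio $q/u$ also decreases with $r$, and $u^4/q$ is nonincreasing because $G\ge0$. Multiplying a weight by a decreasing function raises the average of any decreasing function (Chebyshev's inequality). We apply this to the average of $q/u$ with the weights $uh$ and $uw$, and to that of $\frac52\Gamma u^4/q$ with the weights $qy$, $qh$ and $qw$. The result is

$$
\frac{\Pi}{h_1}>\frac DN,\qquad\frac{5\Gamma y_4}{2N}\ge\theta\equiv\frac{5\Gamma h_4}{2\Pi}\ge\frac QD . \tag{20}
$$

In particular, $A\equiv N+5\Gamma y_4\ge(1+2\theta)N$.

Let a dot denote $d/d\ln b$ at fixed $N$. Then $\mathcal L\dot u=\dot\nu u$, $\dot u(b)=w(b)$ and $\int u\dot u=0$. Hence $\dot u=h+\dot\nu y$ and $\dot\nu=-h_1/y_1$. Differentiating Eq. (19) gives

$$
\dot\Pi=2\dot\nu N-\int(q-5\Gamma u^4)\,\dot u=(2\theta-1)\Pi-A\,h_1/y_1 . \tag{21}
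$$

The function $h-w+u$ vanishes at $r=b$ and obeys $\mathcal L(h-w+u)=2\nu u+\frac52\Gamma u^4$. Integrating this equation against $y$ yields

$$
2\nu y_1=h_1-A/2 . \tag{22}
$$

The conclusion of Eq. (18) is $\dot\Pi+3\Pi<0$. By Eqs. (21) and (22), this is equivalent to

$$
\frac1A<\frac1{2h_1}+\frac{\nu}{(1+\theta)\Pi}.
$$

By Eq. (20), it suffices that

$$
Z\equiv\tfrac12(1+\theta)(1+2\theta)D+(1+2\theta)\nu N-(1+\theta)\Pi\ge0 .
$$

Inserting the last form of Eq. (19) and using $\theta D\ge Q$ twice, we find

$$
Z=(1+\theta)(D+\theta D-Q)-\nu N\ge D+Q-\nu N=\tfrac32Q-K .
$$

This proves Eq. (18).

### C. Phase diagram

Equation (19) gives $(VE)'=E-pV=K/3-Q/2$, and furthermore $(VE)''=-(pV^2)'/V$. By Eq. (18), every stationary point of $VE$ is thus a strict local minimum. The bounds $E\ge\pi^2N/2b^2$ and $E\ge\Gamma N^{5/2}V^{-3/2}$ show that $VE$ diverges at both small and large $V$. Hence *there is exactly one volume $V_*$ at which $3Q=2K$*, with $3Q>2K$ below it and $3Q<2K$ above it.

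Define $\mu_*$ by $\mu_*^2/2g=p(V_*)=E(V_*)/V_*$. The inequality of arithmetic and geometric means gives

$$
\frac{E(V)}{\mu}+\frac{\mu V}{2g}\ge\sqrt{2V_*E(V_*)/g},
$$

with equality only at $(V_*,\mu_*)$. So $\mathcal E_c/\mu$ has its global minimum at $\mu_*$, where $V_*$ is the only optimal volume. Optimal volumes obey $p(V)=p_3$ and decrease as $p_3$ grows. They therefore exceed $V_*$ for $\mu<\mu_*$ and lie below $V_*$ for $\mu>\mu_*$.

For $\mu<\mu_*$, the left-hand side above has the $\mu$-derivative $(pV-E)/\mu^2<0$ at any optimal $V$. Hence $\mathcal E_c/\mu$ is strictly decreasing there.

For $\mu>\mu_*$, Eq. (18) makes $p(V)$ strictly decreasing, so the optimal volume $V(\mu)$ is unique and continuous. The slope $\mathcal E_c'=\mu V/g=\sqrt{2pV^2/g}$ then increases strictly with $\mu$. Hence $\mathcal E_c$ is strictly convex there.

We can now minimize $W=\mu(\mathcal E_c/\mu-\lambda N)$. The monotonicity of $\mathcal E_c/\mu$ shows that no $\mu$ strictly between 0 and $\min(\mu_0,\mu_*)$ can be a minimizer, and convexity decides the rest. There are two regimes.

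*1. Direct buoyancy, $\mu_0\le\mu_*$.* The bubble jumps from the center to the surface when $\lambda$ falls below $\mathcal E_c(\mu_0)/N\mu_0$.

*2. Arrested buoyancy, $\mu_0>\mu_*$.* The bubble stays at the center for $\lambda\ge\lambda_c=\mu_0V(\mu_0)/gN$. For $\lambda_*<\lambda<\lambda_c$, with $\lambda_*=\mu_*V_*/gN$, it rests at the unique radius where $\mu V(\mu)=g\lambda N$ and $\mu>\mu_*$. As $\lambda$ decreases, this radius grows continuously from zero to

$$
r_{\max}=R\sqrt{1-\mu_*/\mu_0}. \tag{23}
$$

At $\lambda=\lambda_*$ the bubble jumps to the surface. No ground state lies between $r_{\max}$ and $R$.

### D. LHY bubble

For $G=0$ the threshold follows from scaling. Let brackets denote averages over the cavity, and define the shape factors

$$
T=b^2\langle|\nabla u|^2\rangle/\langle u^2\rangle,\qquad l=\langle u^5\rangle/\langle u^2\rangle^{5/2}.
$$

Then $K=NT/2b^2$ and $Q=\Gamma lN^{5/2}V^{-3/2}$. At fixed shape, the minimum of $V(K+Q)$ over $V$ is proportional to $(T^{3/2}l)^{2/5}$. The profile at $V_*$ is therefore the unique minimizer of $T^{3/2}l$, and its values $T_*$ and $l_*$ are pure numbers.

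At $V_*$ we have $pV=\frac53K=\frac52Q$. Eliminating $b$ gives

$$
N\Gamma\sqrt{p(V_*)}=\frac{8\pi}{15}\Big(\frac56\Big)^{3/2}\frac{T_*^{3/2}}{l_*}.
$$

Since $\sqrt{p(V_*)}\propto\mu_*$, we obtain $\mu_*/\mu_0=N_*/N$, with

$$
\boxed{\,N_*=\frac{C}{n_3(0)\,a_{33}^{1/2}\,(a_{11}a_{22})^{5/4}}\,},\qquad C=\frac{(5/6)^{3/2}}{32\sqrt2}\,\frac{T_*^{3/2}}{l_*}. \tag{24}
$$

*A window of arrested buoyancy thus exists if and only if $N>N_*$.* Evaluating $\lambda_*$ with $p(V_*)=\frac52\Gamma l_*(N/V_*)^{5/2}$, we find that the window ends at

$$
\boxed{\,\frac{r_{\max}}R=\sqrt{1-\frac{N_*}N}\,},\qquad\Lambda_*^{10}=\Big(\frac{5l_*}3\Big)^2\frac{N_*}N . \tag{25}
$$

Since $K>0$ and $l\ge1$, Eq. (19) gives $p>\frac32\Gamma(N/V)^{5/2}$. The bubble therefore leaves the center at a value of $\Lambda$ strictly above 1. For $N/N_*\to\infty$, the dilation suppresses $K$ relative to the other terms by $(N/N_*)^{-2/3}$. Then $\mathcal E_c$ tends to the energy of a uniform bubble, and Eq. (1) is recovered.

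The constant $C$ may be estimated with the trial profile $u=1-(r/b)^\kappa$, for which

$$
T=\frac{3(\kappa+3)(2\kappa+3)}{2(2\kappa+1)},\qquad\langle u^j\rangle=\prod_{i=1}^j\frac{i\kappa}{i\kappa+3}.
$$

The product $T^{3/2}l$ is smallest near $\kappa=15/4$, where $T=12.51$, $l=2.269$ and $T^{3/2}l<100.4$. Combined with $T_*\ge\pi^2$ and $l_*\ge1$, this proves $0.16<C<1.7$. The trial profile itself gives $C\simeq0.33$ and $\Lambda_*\simeq1.3\,(N_*/N)^{1/10}$. These last two values are variational estimates, not bounds.

## VI. Experimental considerations

For the potassium mixture of Ref. [8] we take $(a_{11},a_{22},a_{33})=(34.44,82,100)\,a_0$ and $n_3(0)=5\times10^{20}\,\mathrm{m}^{-3}$. With $C\simeq0.33$, Eq. (24) gives $N_*\simeq2\times10^4$. The bubble radius at threshold is about $1.5\,\mu$m, compared with a cloud radius of order $10\,\mu$m.

The simulations of Ref. [8] found no discernible arrest for $N_1=10^3$, that is $N\simeq1.6\times10^3$. They found a widening window for the larger bubbles, with $N\simeq3.3\times10^4$ and $8.2\times10^4$. Our threshold lies between these cases. The comparison is only indicative, because those simulations used $\delta a=-5a_0$ and because $\lambda_0\simeq0.17$ is not very small.

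Equation (25) suggests a test that does not require the value of $C$. If the largest arrested radius is measured for several atom numbers at $\delta a=0$, then $N(1-r_{\max}^2/R^2)$ should be constant and should scale as $1/n_3(0)$.

## VII. Conclusions

We have determined the position of a quantum bubble in a large trapped bath, including its kinetic and interface energies. Arrest is governed by the virial inequality (14), breaks spherical symmetry, and is impossible in mean-field theory. In a dilute bath with $\delta a\ge0$ there is a single threshold, above which the bubble leaves the center continuously and later jumps to the surface. For an LHY bubble, the threshold and the position of the jump are given by Eqs. (24) and (25), and the law of Ref. [8] is the limit of infinite atom number.

These results concern the functional (2) in the limits stated. For $\delta a<0$ the criterion (14) holds, but we have not shown that the threshold is unique, since Eq. (20) uses $G\ge0$. That case remains open, as does that of bubbles comparable in size to the cloud.
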